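\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{\bf Front propagation in both directions:\\ the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: Chen and Choi showed that in a FitzHugh--Nagumo system each of two equilibria can invade the other, provided that a parameter $d$ is sufficiently small and the other parameters are restricted. Two questions remain:\\
(i) For which nullclines does this happen?\\
(ii) How large can $d$ be?\\
We answer the first for small $d$ by an explicit necessary and sufficient condition. As for the second, under that condition the state of lower energy invades for every $d>0$. The state of higher energy invades, at two different speeds, for every $d$ below a threshold, and this threshold is exact for fronts with one interface and stable tails. The tails are allowed to oscillate.
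\end{quote}

\section{Introduction}

In a scalar reaction-diffusion equation, or in a gradient system, a traveling front replaces one equilibrium by another of lower energy. Activator-inhibitor systems need not obey this rule. Chen and Choi \cite{CC} demonstrated this for the FitzHugh--Nagumo equations
\begin{equation}\label{FN}
u_t=u_{xx}+\frac1d\,(f(u)-v),\qquad v_t=v_{xx}+u-\gamma v,
\end{equation}
where $d,\gamma>0$, $f(u)=u(u-\beta)(1-u)$ and $0<\beta<1/2$. Put
\[
m=\frac{1+\beta}3,\qquad k=f'(m)=\max f',\qquad F(\xi)=-\int_0^\xi f=\frac\beta2\xi^2-m\xi^3+\frac14\xi^4 .
\]
We assume throughout that $\gamma>4/(1-\beta)^2$. The nullclines have the following elementary properties, which also hold for $\beta=0$.
\begin{enumerate}
\item[(N1)] The equilibria are $(\mu,\mu/\gamma)$ with $\mu=0,\mu_2,\mu_3$, where $\beta<\mu_2<3m/2<\mu_3<1$. The number $\mu_3$ increases with $\gamma$, and $f'(\mu_3)<1/\gamma<f'(\mu_2)\le k$.
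\item[(N2)] There is a $\tilde\gamma_1$ such that $f'(\mu_3)\le0$ if and only if $\gamma\ge\tilde\gamma_1$.
\item[(N3)] Let $\gamma_*=\frac{9}{(1-2\beta)(2-\beta)}$. Then $\gamma_*\ge\tilde\gamma_1$, with equality only if $\beta=0$, and
\[
W(\xi):=F(\xi)+\frac{\xi^2}{2\gamma_*}=\frac14\xi^2(\xi-2m)^2 .
\]
At $\gamma=\gamma_*$ we have $\mu_2=m$ and $\mu_3=2m$. The energy $F(\mu_3)+\mu_3^2/(2\gamma)$ is positive for $\gamma<\gamma_*$ and negative for $\gamma>\gamma_*$.
\item[(N4)] Let $\gamma_{**}=\gamma_*(1+\sqrt k/m)$. Then $\mu_3<m+\sqrt k$ if and only if $\gamma<\gamma_{**}$.
\end{enumerate}
A wave $(u,v)(x-ct)$ satisfies
\begin{equation}\label{TW}
dLu+f(u)-v=0,\qquad Lv+u-\gamma v=0,\qquad L=\partial_x^2+c\,\partial_x .
\end{equation}
We call it a \emph{front} if $c>0$ and $(u,v)$ tends to $(\mu_3,\mu_3/\gamma)$ at $-\infty$ and to $(0,0)$ at $+\infty$. We call it a \emph{back} if $c>0$ and the two limits are exchanged.

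Chen, Chen and Huang \cite{CCH} found a front when $\gamma>\gamma_*$ and $d>\gamma^{-2}$. The main theorem of \cite{CC} gives a front for sufficiently small $d$ when $\beta\in(\beta_0,1/2)$ and $\gamma\in(\tilde\gamma_2,\gamma_*)$, for certain $\beta_0>0$ and $\tilde\gamma_2>\tilde\gamma_1$. That paper also obtains a back, and treats $\gamma\ge\gamma_*$ for small $d$. Its method needs the linearizations at both equilibria to have real eigenvalues. Cornwell and Jones \cite[\S2.3]{CJ} obtained a fast front for sufficiently small $d$ by geometric singular perturbation theory. Their argument applies when $\mu_3$ lies on the normally hyperbolic right branch of the cubic, that is, for $\gamma>\tilde\gamma_1$. Fronts in other singular limits, including coexisting ones, are studied in \cite{IMN,CCF}.

Our results require neither a small parameter nor real eigenvalues. The fronts we construct have the following shape.

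\medskip\noindent{\em Definition:} A half-line $I$ is \emph{stable} for $u$ if
\[
\int_Ie^{cx}\{d\varphi'^2-f'(u)\varphi^2\}\ge0\qquad\text{for all }\varphi\in C_c^\infty(I).
\]
A function $u$, or a front with activator $u$, is \emph{simple} if there are $-\infty\le\zeta_1<\zeta_2\le\infty$ such that:
\begin{enumerate}
\item[(S1)] on the \emph{interface} $(\zeta_1,\zeta_2)$, $u$ is nonincreasing with values in $[0,\mu_3]$; moreover $u(\zeta_1)=\mu_3$ if $\zeta_1$ is finite, and $u(\zeta_2)=0$ if $\zeta_2$ is finite;
\item[(S2)] $u\ge m$ on the \emph{rear tail} $(-\infty,\zeta_1)$, $u\le m$ on the \emph{leading tail} $(\zeta_2,\infty)$, and both tails are stable.
\end{enumerate}
Simple backs are defined symmetrically.

\medskip
When $\gamma\ge\tilde\gamma_1$, stability is automatic if $u\ge\mu_3$ on the rear tail and $u\le0$ on the leading tail. In particular the fronts described in \cite[Theorem 1.4]{CC} are simple.

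\begin{thm}\label{T1}
Let $0<\beta<1/2$.
\begin{enumerate}
\item[(i)] If $\gamma>\gamma_*$, there is a simple front for every $d>0$.
\item[(ii)] If $\tilde\gamma_1\le\gamma\le\gamma_*$, there is a number $d^*$ such that a simple front exists for every $d<d^*$ and for no $d>d^*$. If in addition $\gamma<\gamma_*$, there is one for $d=d^*$, and there are two with different speeds for every $d<d^*$. Moreover
\[
\frac{(1-2\beta)^3(2-\beta)}{486}<d^*\le\bar d:=\min\{\gamma_*^{-2},\,(1-2\beta)^3(2-\beta)^3\},
\]
and for $d\ge\bar d$ there is no front at all.
\item[(iii)] If $\gamma<\tilde\gamma_1$, there is no front when $4d\le f'(\mu_3)^2$.
\end{enumerate}
\end{thm}

The opposite direction is covered by the next result.

\begin{thm}\label{T2}
Let $0<\beta<1/2$.
\begin{enumerate}
\item[(i)] If $\tilde\gamma_1\le\gamma<\gamma_*$, there is a simple back for every $d>0$.
\item[(ii)] If $\gamma_*\le\gamma<\gamma_{**}$, there is $\hat d^*\in(0,\infty)$ such that a simple back exists for every $d<\hat d^*$ and for no $d>\hat d^*$. If in addition $\gamma>\gamma_*$, there is one for $d=\hat d^*$, and there are two with different speeds for every $d<\hat d^*$.
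\item[(iii)] If $\gamma\ge\gamma_{**}$, there is no back for any $d>0$.
\end{enumerate}
\end{thm}

Thus \emph{propagation in both directions occurs for all small $d$ if and only if $\tilde\gamma_1\le\gamma<\gamma_{**}$}. If also $\gamma\ne\gamma_*$, at least three waves coexist below the threshold. The two explicit bounds in Theorem \ref{T1}(ii) differ by a factor less than $2000$, uniformly in $\beta$ and $\gamma$. We do not decide whether fronts that are not simple can exist for $d^*<d<\bar d$. Uniqueness, dynamical stability and pulses are not treated.

The existence statements come from a relation between $d$ and the speed. Let $\delta_0=(1-2\beta)^2/2$.

\begin{thm}\label{T3}
Let $0\le\beta<1/2$ and $\gamma\ge\tilde\gamma_1$. There is a continuous function $D:(0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $d=D(c)>0$, there is a simple front with speed $c$. Every simple front with speed $c$ has $d\le D(c)$.
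\item[(ii)] $c^2D(c)<\delta_0$. If $\gamma+c^2/4>\gamma_*$, then $c^2D(c)\ge\delta_0\big(1-\frac{\gamma_*}{\gamma+c^2/4}\big)^2$.
\item[(iii)] If $\gamma<\gamma_*$, then $D(c)=0$ for $c<\frac{\beta^2}{6}(1-\gamma/\gamma_*)$.
\end{enumerate}
\end{thm}

We use the exponentially weighted energy of \cite{He,LMN} in the nonlocal form of \cite{CC1,CCH}. Three further ideas come from \cite{CC1,CC}: restricting the oscillation of admissible functions, splitting a minimizer in two, and reflecting fronts into backs. The main difference is that we constrain the tails by a spectral condition rather than by their sign. In \cite{CC} the maximum principle is applied to linear combinations of $u$ and $v$. We apply it to a nonlinear combination, whose positivity also proves that the tail is stable. This combination and the associated Lyapunov function are suggested by the first integral of the canard normal form \cite{KS}. The use of convexity for systems with equal diffusion goes back to \cite{We}.

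Section \ref{s2} sets up the variational problem and Section \ref{s3} constructs the tails. Section \ref{s4} produces $D$ and a minimizer. Sections \ref{s5} and \ref{s6} show that the minimizer is a front. The theorems are proved in Sections \ref{s7} and \ref{s8}. In Sections \ref{s2}--\ref{s6} we assume $0\le\beta<1/2$ and $\gamma\ge\tilde\gamma_1$.

\section{Constrained variational problem}\label{s2}

For $c>0$ let $\langle w,z\rangle=\int_\R e^{cx}wz$, with norm $\|\cdot\|$, and let $H_c=\{w:\|w\|+\|w'\|<\infty\}$. For $w\in H_c$ and $-\infty\le x_0<\infty$ we have the standard inequalities (see \cite{LMN})
\begin{equation}\label{poin}
\frac{c^2}4\int_{x_0}^\infty e^{cx}w^2\le\int_{x_0}^\infty e^{cx}w'^2,\qquad c\,e^{cx}w(x)^2\le\|w'\|^2 .
\end{equation}
Define $r,\rho>0$ by $\rho-r=c$ and $r\rho=\gamma$. The operator $\cL=(\gamma-L)^{-1}$ is given by
\begin{equation}\label{green}
(r+\rho)\,\cL w(x)=\int_{-\infty}^xe^{-\rho(x-y)}w(y)\,dy+\int_x^\infty e^{-r(y-x)}w(y)\,dy .
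\end{equation}
It is self-adjoint and positive definite, its norm is at most $(\gamma+c^2/4)^{-1}$, and $\sup|\cL w|\le\gamma^{-1}\sup|w|$. Also
\begin{equation}\label{dual}
\langle w,\cL w\rangle=\max_{z\in H_c}\{2\langle w,z\rangle-\|z'\|^2-\gamma\|z\|^2\}=\|(\cL w)'\|^2+\gamma\|\cL w\|^2 .
\end{equation}
Integration by parts gives
\begin{equation}\label{trace}
\int_{-\infty}^{x_0}e^{cx}(z'^2+\gamma z^2)=re^{cx_0}z(x_0)^2+\int_{-\infty}^{x_0}e^{cx}(rz-z')^2 .
\end{equation}
Together with its mirror image this yields $\|z'\|^2+\gamma\|z\|^2\ge(r+\rho)z(0)^2$.

For bounded $w\in H_c$ set
\[
J(w)=\int_\R e^{cx}\Big\{\frac d2w'^2+F(w)\Big\}+\frac12\langle w,\cL w\rangle .
\]
Then $J(w(\cdot-t))=e^{ct}J(w)$, and integration by parts shows that
\begin{equation}\label{transl}
cJ(w)=\int_\R e^{cx}\Big\{\frac{cd}2w'^2+(f(w)-\cL w)w'\Big\}.
\end{equation}
The admissible set is
\[
\cA=\cA(c,d)=\{w\in H_c:\ |w|\le2,\ w\text{ is simple}\}.
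\]

\begin{lemma}\label{Lfront}
Every front satisfies $u\in H_c$, $|u|\le2$ and $J(u)=0$.
\end{lemma}
\begin{proof}
The exponents of \eqref{TW} at $(0,0)$ solve $s^2+cs=\lambda$, where $\lambda$ is an eigenvalue of $\left(\begin{smallmatrix}\beta/d&1/d\\-1&\gamma\end{smallmatrix}\right)$. Since ${\rm Re}\,\lambda>0$, either ${\rm Re}\,s>0$ or ${\rm Re}\,s<-c$. So $u$ and its derivatives are $O(e^{-cx})$ at $+\infty$, and $u\in H_c$. Multiplying the first equation by $e^{cx}u'$ and using \eqref{transl} gives $J(u)=0$.

If $|u|$ attained a maximum $M>2$, the first equation at that point would give $M(M-\beta)(M-1)\le|v|\le M/\gamma$, which is false.
\end{proof}

The two tails can be treated together. On the rear tail put
\[
U(x)=u(\zeta_1+x)-\mu_3,\quad V(x)=v(\zeta_1+x)-\mu_3/\gamma,\quad a=-f'(\mu_3),\quad b=3(\mu_3-m).
\]
On the leading tail put
\[
U(x)=-u(\zeta_2-x),\quad V(x)=-v(\zeta_2-x),\quad a=\beta,\quad b=3m,
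\]
and replace $c$ by $-c$, which interchanges $r$ and $\rho$. In both cases the tail becomes $(-\infty,0)$, with $U(0)=0$ and $U\ge-b/3$, and \eqref{TW} becomes
\begin{equation}\label{UV}
dLU=g(U)+V,\qquad LV=\gamma V-U,\qquad g(U)=aU+bU^2+U^3 .
\end{equation}
Here $a\ge0$ and $b^2=3(a+k)$, so (N1) gives
\begin{equation}\label{gb}
\gamma b^2>3 .
\end{equation}
Stability means that
\[
Q_U(\varphi):=\int_{-\infty}^0e^{cx}\{d\varphi'^2+g'(U)\varphi^2\}\ge0 .
\]
By density this extends to all $\varphi$ in the weighted $H^1$ space with $\varphi(0)=0$.

Let $G(U)=\int_0^Ug$. For $-b/3\le U\le0$ one checks that $Ug(U)\ge g'(U)U^2$ and $G(U)\ge\frac14g'(U)U^2$. Taking $\varphi=\min\{U,0\}$, we find on a stable tail
\begin{equation}\label{tailpos}
\int e^{cx}\{dU'^2+Ug(U)\}\ge0,\qquad \int e^{cx}\Big\{\frac d2U'^2+G(U)\Big\}\ge\frac d4\int e^{cx}U'^2 .
\end{equation}
The same holds on any subinterval at whose finite endpoints $U$ vanishes.

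\section{Tails at $(0,0)$ and $(\mu_3,\mu_3/\gamma)$}\label{s3}

In the next lemma $c\ne0$ may have either sign. Let $\ell=1/(2b\gamma)$, so that $\ell<b/6$ by \eqref{gb}.

\begin{lemma}\label{Ltail}
For every $R<0$, \eqref{UV} has a solution on $(-\infty,0]$ with $U(0)=0$ and $V'(0)+\rho V(0)=R$, such that:
\begin{enumerate}
\item[(a)] $U\ge-\ell$, both $U$ and $V$ lie in the weighted $H^1$ space, and $(U,V)\to(0,0)$ at $-\infty$;
\item[(b)] for some $\epsilon>0$, $Q_U(\varphi)\ge\epsilon\int e^{cx}\varphi'^2$ for all $\varphi\in C_c^\infty(-\infty,0)$;
\item[(c)] $\int_{-\infty}^0e^{\rho x}U>0$ and $U'(0)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Step 1: a differential inequality.} For a solution of \eqref{UV} define
\begin{equation}\label{Y}
Y=d\gamma(U+\ell)-g(U)-V=d(\gamma-L)(U+\ell).
\end{equation}
We have $LY=(d\gamma-g'(U))LU-g''(U)U'^2-LV$. Substituting from \eqref{UV} and eliminating $V$ gives
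\[
-LY+\frac{g'(U)}dY=g''(U)U'^2+\gamma g'(U)(U+\ell)-\gamma g(U)-U .
\]
Since $2b\gamma\ell=1$, the last three terms add up to $\frac a{2b}+\gamma U^2(b+3\ell+2U)$. Hence
\begin{equation}\label{key}
-LY+\frac{g'(U)}dY\ge\frac a{2b}+\gamma bU^2\qquad\text{wherever }U\ge-\ell .
\end{equation}
If $U\ge-\ell$ and $Y>0$ on an interval, we multiply \eqref{key} by $d\,e^{cx}\varphi^2/Y$ and integrate. For $\varphi$ vanishing at the endpoints this yields
\begin{equation}\label{picone}
Q_U(\varphi)\ge d\gamma b\int e^{cx}\frac{U^2}{Y}\varphi^2\ge0 .
\end{equation}

{\em Step 2: bounded intervals.} For $n\ge1$ and $\tau\ge0$, consider \eqref{UV} on $[-n,0]$ with
\[
U(-n)=V(-n)=U(0)=0,\qquad V(0)=-\tau .
\]
Call a solution \emph{good} if $Y>0$ on $[-n,0]$. For $\tau=0$ the zero solution is good. A good solution has $U>-\ell$, by \eqref{Y} and the maximum principle, so \eqref{picone} applies to it.

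Good solutions are nondegenerate. Indeed, a solution $(\phi,\psi)$ of the linearized Dirichlet problem satisfies $Q_U(\phi)+\int e^{cx}(\psi'^2+\gamma\psi^2)=0$. So $\psi=0$, and then $\phi=0$.

Good solutions are bounded in $C^2$, uniformly in $n$, when $\tau$ is bounded. Indeed, the maximum principle gives in turn $V\ge-\max\{\tau,\ell/\gamma\}$, then $g(\max U)\le-\min V$, then $V\le\max U/\gamma$. The equations then bound the derivatives.

For fixed $n$, a limit of good solutions has $U\ge-\ell$ and $Y\ge0$, with $Y\ge d\gamma\ell>0$ at both endpoints. By \eqref{key} and the strong maximum principle it is good. The implicit function theorem therefore continues the zero solution to a continuous curve of good solutions, defined for all $\tau\ge0$.

Multiplying \eqref{UV} by $e^{cx}U$ and $e^{cx}V$ gives
\begin{equation}\label{flux}
\int_{-n}^0e^{cx}\{dU'^2+Ug(U)\}+\int_{-n}^0e^{cx}\{V'^2+\gamma V^2\}=V(0)V'(0).
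\end{equation}
Both integrals are nonnegative, by \eqref{tailpos}. Thus $V'(0)+\rho V(0)\le-\rho\tau$, and the intermediate value theorem provides $\tau_n\le|R|/\rho$ for which $V'(0)+\rho V(0)=R$.

For these solutions both integrals in \eqref{flux} are bounded independently of $n$. Hence $d\int e^{cx}U'^2\le C+C\int e^{cx}U^2$. Combined with
\[
\int e^{cx}U^2=\int e^{cx}(U'V'+\gamma UV),
\]
this bounds $U$ and $V$ in the weighted $H^1$ norm. Letting $n\to\infty$ along a subsequence, we get a solution on $(-\infty,0]$ with the required boundary values. It is bounded in $C^2$, lies in the weighted $H^1$ space, and has $U\ge-\ell$ and $V(0)\le0$. As before, $Y>0$.

\medskip
{\em Step 3: the limit at $-\infty$.} First, $\inf Y>0$. Otherwise translates converge to a solution on $\R$ whose $Y$ is nonnegative and has a zero. By \eqref{key} this limit has $Y\equiv0$ and $U\equiv0$. Then $V\equiv0$, so $Y\equiv d\gamma\ell$, a contradiction.

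Put $h=d\gamma\ell=d/(2b)$, $y=Y/h$ and
\[
\Phi=-\log Y+\frac{(d\gamma-a)U-V}{h}.
\]
From \eqref{key} and \eqref{UV} respectively,
\[
dL(-\log Y)\ge-g'(U)+\frac ay,\qquad
dL\,\frac{(d\gamma-a)U-V}{h}=2b(U+\gamma bU^2+\gamma U^3)+a(y-1).
\]
Adding these and using $2b\gamma U\ge-1$ and \eqref{gb}, we obtain
\[
dL\Phi\ge a\Big(y+\frac1y-2\Big)+(2\gamma b^2-3+2b\gamma U)U^2\ge2U^2 .
\]
Since $\Phi$ and $\Phi'$ are bounded, $\int_{-\infty}^0U^2<\infty$. The derivatives of $U$ up to third order are bounded, so $U,U',U''\to0$. Then $V\to0$ by \eqref{UV}. This proves (a).

\medskip
{\em Step 4: proof of (b).} We have $-g'(U)\le2b|U|\le dc^2/8+CU^2$. By \eqref{poin} (reflected if $c<0$), \eqref{picone} and the boundedness of $Y$,
\[
Q_U(\varphi)\ge\frac d2\int e^{cx}\varphi'^2-C\int e^{cx}U^2\varphi^2\ge\frac d2\int e^{cx}\varphi'^2-C'Q_U(\varphi).
\]

{\em Step 5: proof of (c).} Let
\[
P(x)=rV(x)-V'(x)=\int_{-\infty}^xe^{-\rho(x-y)}U(y)\,dy .
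\]
If $U(x_1)=0$, the identity \eqref{flux} on $(-\infty,x_1)$, together with \eqref{tailpos} and \eqref{trace}, gives
\begin{equation}\label{VP}
-e^{cx_1}V(x_1)P(x_1)\ge\int_{-\infty}^{x_1}e^{cx}P^2>0 .
\end{equation}
The last inequality is strict because otherwise $U$ and $V$ vanish on a half-line, hence everywhere, while $R\ne0$. Since $V(0)\le0$, we get $P(0)>0$.

Suppose $U'(0)>0$, and let $(x_1,0)$ be the maximal interval on which $U<0$. Since $P(0)>0$, the point $x_1$ is finite and $P>0$ on $[x_1,0]$. By \eqref{VP}, $V(x_1)<0$. Since $(e^{-rx}V)'=-e^{-rx}P$, it follows that $V<0$ on $[x_1,0]$. Then
\[
\int_{x_1}^0e^{cx}\{dU'^2+Ug(U)\}=-\int_{x_1}^0e^{cx}UV<0,
\]
contrary to \eqref{tailpos}.
\end{proof}

Now let $c>0$, and let $u\in\cA$ be positive somewhere on its interface. Choose a nonempty tail, and use the coordinates of Section \ref{s2} on the whole line. By (S1) and (S2), $U\le0$ and $U\not\equiv0$ on $(0,\infty)$. Thus
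\[
R:=\int_0^\infty e^{-rx}U<0 .
\]
Let $\tilde u$ be obtained from $u$ by replacing this tail with the solution $(\tilde U,\tilde V)$ of Lemma \ref{Ltail} for this $R$.

\begin{lemma}\label{Lrep}
The function $\tilde u$ belongs to $\cA$, and $(\tilde u,\cL\tilde u)$ solves \eqref{TW} on the replaced tail. Moreover $J(\tilde u)<J(u)$ unless $\tilde u=u$.
\end{lemma}
\begin{proof}
By \eqref{green}, $\cL\tilde u$, written in tail coordinates, is a bounded solution of $(\gamma-L)V=\tilde U$ on $(-\infty,0]$ with $V'(0)+\rho V(0)=R$. There is only one such solution, so it is $\tilde V$. The function $\tilde u$ is simple by Lemma \ref{Ltail}. The last argument in the proof of Lemma \ref{Lfront} gives $|\tilde u|\le2$.

Translate so that the tail ends at $0$, and put $\omega=U-\tilde U$. The first variation at $\tilde u$ vanishes on the tail. Hence
\[
J(u)-J(\tilde u)=\int_{-\infty}^0e^{cx}\Big\{\frac d2\omega'^2+G(U)-G(\tilde U)-g(\tilde U)\omega\Big\}+\frac12\langle u-\tilde u,\cL(u-\tilde u)\rangle ,
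\]
where the integral is written in tail coordinates. As $g'$ increases on $[-b/3,\infty)$,
\[
G(U)-G(\tilde U)-g(\tilde U)\omega\ge\tfrac12g'(\min\{U,\tilde U\})\,\omega^2 .
\]
The integral is therefore at least $\frac12Q_{\tilde U}(\max\{\omega,0\})+\frac12Q_U(\min\{\omega,0\})\ge0$. The last term is positive unless $\tilde u=u$.
\end{proof}

\section{Existence of a minimizer}\label{s4}

Let $Z$ be the set of $(c,d)\in(0,\infty)^2$ for which some $u\in\cA(c,d)\setminus\{0\}$ has $J(u)\le0$.

\begin{lemma}\label{Lpin}
Let $0<s_0<\mu_3$, and suppose that $16ms_0\le dc^2$ or $s_0\le\beta$. If $u\in\cA\setminus\{0\}$ and $J(u)\le0$, then $u$ takes the value $s_0$ on its interface. If we translate such a point to $0$, then
\[
\int_0^\infty e^{cx}\Big\{\frac d2u'^2+F(u)\Big\}\ge\frac d4\int_0^\infty e^{cx}u'^2,\qquad \frac d4\|u'\|^2\le\frac{|F(1)|}{c}.
\]
\end{lemma}
\begin{proof}
In either case $F(\xi)\ge-dc^2\xi^2/16$ on $[0,s_0]$. Apply \eqref{poin} on the part of the interface where $u\le s_0$, and \eqref{tailpos} on the leading tail, where $F(u)=G(U)$. If $u<s_0$ on the whole interface, there is no rear tail and we get $J(u)\ge\frac d4\|u'\|^2>0$. So the value $s_0$ is taken, and the same estimates give the first inequality. The second follows because $F\ge F(1)$.
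\end{proof}

\begin{lemma}\label{Lclosed}
The set $Z$ is closed in $(0,\infty)^2$.
\end{lemma}
\begin{proof}
Let $(c_n,d_n)\in Z$ converge to $(c,d)\in(0,\infty)^2$. Normalize corresponding functions $u_n$ by Lemma \ref{Lpin}, with a common $s_0$. Along a subsequence, $u_n\to u$ locally uniformly and weakly in $H^1_{\rm loc}$, and the endpoints of the interfaces converge in $[-\infty,\infty]$. Conditions (S1) and (S2) pass to the limit. Thus $u\in\cA(c,d)$ and $u(0)=s_0$.

By \eqref{poin}, $e^{c_nx}|u_n|^3\le C\min\{e^{c_nx},e^{-c_nx/2}\}$, so the cubic term of $J$ converges. By \eqref{green}, the functions $\cL u_n$ converge in $C^1_{\rm loc}$. In view of \eqref{dual}, all the other terms of $J$ are integrals of nonnegative quantities and are lower semicontinuous. Hence $J(u)\le0$.
\end{proof}

\begin{lemma}\label{Lopen}
If $(c,d)\in Z$, then $(c,d_1)$ is an interior point of $Z$ for all $d_1<d$ sufficiently close to $d$.
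\end{lemma}
\begin{proof}
Take $u\in\cA\setminus\{0\}$ with $J(u)\le0$. By Lemmas \ref{Lpin} and \ref{Lrep} we may replace its tails, one after the other, and assume that Lemma \ref{Ltail}(b) holds on both. For $\lambda>0$, the function $u(\lambda x)$ then lies in $\cA(\lambda c,d')$ whenever $\lambda^2d'\ge d-\epsilon$. Its energy for the parameters $(\lambda c,d')$ is
\[
\frac1\lambda\Big[\frac{\lambda^2d'}2\|u'\|^2+\int e^{cx}F(u)+\frac12\langle u,(\gamma-\lambda^2L)^{-1}u\rangle\Big].
\]
This is continuous in $(\lambda,d')$, and negative at $(1,d_1)$ when $d_1<d$.
\end{proof}

Since $F(\xi)\ge-m^2\xi^2$, \eqref{poin} shows that $dc^2\le8m^2$ on $Z$. By Lemmas \ref{Lclosed} and \ref{Lopen}, there is a function $D\ge0$ with
\[
Z=\{(c,d):0<d\le D(c)\}.
\]
The first lemma makes $D$ upper semicontinuous and the second makes it lower semicontinuous. So $D$ is continuous.

Fix $c$ with $D(c)>0$, and let $d=D(c)$. If some $w\in\cA$ had $J(w)<0$, it would remain admissible with negative energy for slightly larger $d$, which is impossible. Hence there is $u\in\cA\setminus\{0\}$ with
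\begin{equation}\label{min}
J(u)=0=\min_{\cA}J .
\end{equation}
In the next two sections $u$ denotes this minimizer and $v=\cL u$.

By Lemma \ref{Lrep}, each nonempty tail of $u$ is a solution as in Lemma \ref{Ltail}. Moreover
\begin{equation}\label{noflat}
u<\mu_3\ \text{ on }\R\ \text{ if }\zeta_1=-\infty,\qquad u>0\ \text{ on }\R\ \text{ if }\zeta_2=\infty .
\end{equation}
Otherwise $u$ would equal $\mu_3$ or $0$ on a half-line. We could regard that half-line as a tail, and Lemma \ref{Lrep} would lower the energy.

\section{Continuity and sign of $u'$}\label{s5}

Set
\[
E=\frac d2e^{cx}u'^2,\qquad H=cE+e^{cx}(f(u)-v)u' .
\]
Both functions are integrable on $\R$.

\begin{lemma}\label{LC1}
We have $u\in C^1(\R)$ and $E(x)=\int_x^\infty H$ for all $x$.
\end{lemma}
\begin{proof}
Let $\xi$ be smooth, with $\xi'$ compactly supported in the interface. For small $|t|$ define $u_t$ by $u_t(x+t\xi(x))=u(x)$. The tails are only translated, so $u_t\in\cA$. Differentiate $J(u_t)$ at $t=0$, changing variables in the local terms and using $\partial_tu_t|_{t=0}=-\xi u'$ in the nonlocal term. This gives
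\begin{equation}\label{inner}
\int_\R(H\xi-E\xi')=0 .
\end{equation}
Thus $E$ is absolutely continuous on the interface, with $E'=-H$. The same equation holds on the tails by \eqref{TW}. Since $E$ and $H$ are integrable, $E(\pm\infty)=0$.

If $\zeta_1$ is finite, choose $\xi=1$ on the rear tail and $\xi=0$ near and beyond $\zeta_2$. Then \eqref{inner} says $E(\zeta_1-)=E(\zeta_1+)$. The point $\zeta_2$ is treated in the same way. So $u'^2$ is continuous. On the interface $u'\le0$, and the one-sided derivatives from the tails are $\le0$ by Lemma \ref{Ltail}(c). Hence $u'$ is continuous.
\end{proof}

The next lemma shows that the monotonicity constraint can be active only on a half-line.

\begin{lemma}\label{Lsplit}
If $x_0\in[\zeta_1,\zeta_2]$ is finite and $u'(x_0)=0$, then $\zeta_1=-\infty$ and $u$ is constant on $(-\infty,x_0]$.
\end{lemma}
\begin{proof}
Translate so that $x_0=0$, and put $s=u(0)$. Let $u_2=s$ on $(-\infty,0]$ and $u_2=u$ on $[0,\infty)$, and let $u_1=u-u_2$. Then $u_2\in\cA$, so $J(u_2)\ge0$. Define
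\[
p=\int_{-\infty}^0e^{\rho x}(u-s),\qquad q=\int_0^\infty e^{-rx}(u-s).
\]
For $x>0$ we have $\cL u_1=p\,e^{-\rho x}/(r+\rho)$. Also $\int_0^\infty H=E(0)=0$. So \eqref{transl} gives
\[
0\le cJ(u_2)=\int_0^\infty H+\int_0^\infty e^{cx}(\cL u_1)u'=\frac{p}{r+\rho}\int_0^\infty e^{-rx}u'=\frac{r\,pq}{r+\rho}.
\]
If $\zeta_2$ is finite, Lemma \ref{Ltail}(c) gives $\int_{\zeta_2}^\infty e^{-rx}u<0$, and so $q<0$ by (S1). If $\zeta_2=\infty$, then $s>0$ by \eqref{noflat}, and again $q<0$. Hence $p\le0$. By (S1) and Lemma \ref{Ltail}(c), however, $p>0$ unless $\zeta_1=-\infty$ and $u\equiv s$ on $(-\infty,0]$.
\end{proof}

Where $u'\ne0$, the equation $E'=-H$ shows that $u$ is $C^2$ and solves the first equation of \eqref{TW}. So $(u,v)$ solves \eqref{TW} on $\R$, except possibly on a half-line $(-\infty,x_0]$ on which $u$ is constant. It tends to $(0,0)$ at $+\infty$, by \eqref{poin} and \eqref{green}. If $\zeta_1$ is finite, there is no exceptional half-line, and Lemma \ref{Ltail}(a) shows that $(u,v)$ is a front.

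\section{The case $\zeta_1=-\infty$}\label{s6}

In this case $u$ has a limit $s\in(0,\mu_3]$ at $-\infty$, and $v\to s/\gamma$. We must show that $s=\mu_3$.

\begin{lemma}\label{Lheight}
We have $s>3m/2$.
\end{lemma}
\begin{proof}
Suppose $s\le3m/2$. Write $u=u_1+u_2$, where $u_1$ is supported on the interface and $u_2$ on the leading tail. Since $s<\mu_3$, we have $u+tu_1\in\cA$ for small $|t|$, so $J'(u)u_1=0$. The equation on the tail gives $J'(u)u_2=0$. Therefore
\[
0=2J(u)-J'(u)u=\frac12\int e^{cx}u^3(2m-u),
\]
which we write as
\[
B:=\int e^{cx}u_1^3(2m-u_1)=\int e^{cx}u_2^3(u_2-2m).
\]
As $B>0$, the tail is nonempty, and we may take $\zeta_2=0$. From $J'(u)u_1=0$ and $0\le u_1\le3m/2$,
\[
\langle u_1,v\rangle=\int e^{cx}\{u_1f(u_1)-du_1'^2\}<\int e^{cx}u_1^3(3m-u_1)\le3B .
\]
From $J'(u)u_2=0$,
\[
-\langle u_2,v\rangle=B+\int e^{cx}\{du_2'^2+(\beta-mu_2)u_2^2\}\ge B .
\]
The last inequality holds because the tail is stable and $\beta-m\xi\ge-f'(\xi)$ for $0\le\xi\le m$. Combining the two estimates,
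\begin{equation}\label{neg}
\langle u_1,\cL u_1\rangle+4\langle u_1,\cL u_2\rangle+3\langle u_2,\cL u_2\rangle=\langle u_1+3u_2,v\rangle<0 .
\end{equation}

Let $p=\int_{-\infty}^0e^{\rho x}u$ and $q=\int_0^\infty e^{-rx}u$. By \eqref{green}, $(r+\rho)\langle u_1,\cL u_2\rangle=pq$ and $(r+\rho)\cL u_2(0)=q$. By \eqref{dual} and the inequality following \eqref{trace}, $(r+\rho)\langle u_2,\cL u_2\rangle\ge q^2$. Since $u$ is nonnegative and nonincreasing on $(-\infty,0)$, and $c<\rho$,
\[
(r+\rho)\langle u_1,\cL u_1\rangle=2\int_{-\infty}^0e^{cy}u(y)\int_{-\infty}^0e^{\rho x}u(x+y)\,dx\,dy\ge2p\int_{-\infty}^0e^{cy}u(y)\,dy\ge2p^2 .
\]
Now \eqref{neg} gives $2p^2+4pq+3q^2<0$, which is impossible.
\end{proof}

Suppose that $s<\mu_3$. By Lemma \ref{Lheight} and (N1), $f(s)>s/\gamma$. So $v-f(u)$ is bounded above by a negative constant near $-\infty$. There are two cases.

If $u$ is constant there, let $\varphi\ge0$ be a bounded, smooth, nonincreasing and nonzero function supported far to the left. Then $u+t\varphi\in\cA$ for small $t>0$. But $J'(u)\varphi=\langle v-f(u),\varphi\rangle<0$, contrary to \eqref{min}.

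Otherwise $d(u'+cu)'=v-f(u)$ near $-\infty$, so $u'+cu\to+\infty$ as $x\to-\infty$. This is impossible, since $u'\le0$ and $u$ is bounded.

Hence $s=\mu_3$. By \eqref{noflat} there is no exceptional half-line, and $(u,v)$ is a front.

\section{Proof of Theorems \ref{T3} and \ref{T1}}\label{s7}

\noindent{\bf Proof of Theorem \ref{T3}.}
(i) The first statement was proved in Sections \ref{s4}--\ref{s6}. The second follows from Lemma \ref{Lfront}.

(ii) For $0\le\theta<1/\gamma_*$ write $f(\xi)-\theta\xi=\xi(\xi-\alpha_1)(\alpha_2-\xi)$ with $\alpha_1<\alpha_2$, and set
\[
\kappa(\theta)=\alpha_2-2\alpha_1=\tfrac32\sqrt{(1-\beta)^2-4\theta}-\tfrac12(1+\beta).
\]
This function is concave and vanishes at $1/\gamma_*$, so $\kappa(\theta)\ge(1-2\beta)(1-\theta\gamma_*)$. If $c\sqrt{2d}=\kappa(\theta)$, integration by parts gives, for bounded $w\in H_c$,
\begin{equation}\label{square}
\int e^{cx}\Big\{\frac d2w'^2+F(w)+\frac\theta2w^2\Big\}=\frac14\int e^{cx}\big\{\sqrt{2d}\,w'+w(\alpha_2-w)\big\}^2 .
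\end{equation}
With $\theta=0$ we see that $J(w)>0$ for $w\ne0$ when $dc^2\ge\delta_0$. This is the upper bound.

For the lower bound take $\theta=(\gamma+c^2/4)^{-1}$, $d=\kappa(\theta)^2/(2c^2)$ and
\[
w=\frac{\alpha_2}{1+e^{\alpha_2x/\sqrt{2d}}}.
\]
Then $w\in\cA$, and the right side of \eqref{square} vanishes. Since $\langle w,\cL w\rangle\le\theta\|w\|^2$, we get $J(w)\le0$.

(iii) Here $\beta>0$, by (N3). Let $u\in\cA\setminus\{0\}$ satisfy $J(u)\le0$, and normalize it by Lemma \ref{Lpin} with $s_0=\beta$. Let $\bar u$ equal $\mu_3$ on the rear tail, $u$ on $(\zeta_1,0]$, and $0$ on $(0,\infty)$. Put $z(x)=\gamma^{-1}\int_x^{x+1}\bar u$. Since $\bar u$ is nonincreasing,
\[
0\le\bar u/\gamma-z\le|z'|\le1/\gamma,\qquad\int_\R|z'|\le1/\gamma .
\]
Also $z=0$ on $(0,\infty)$, and $|u-\bar u|\le2$. Hence
\[
uz-\frac\gamma2z^2-\frac12z'^2\ge\frac{u\bar u}\gamma-\frac{\bar u^2}{2\gamma}-3|z'|\qquad\text{on }(-\infty,0).
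\]
On the rear tail, $F(u)+u\bar u/\gamma-\bar u^2/(2\gamma)=F(\bar u)+\bar u^2/(2\gamma)+G(U)$. Using \eqref{dual}, \eqref{tailpos}, Lemma \ref{Lpin} and (N3), we obtain
\[
0\ge J(u)\ge\int_{-\infty}^0e^{cx}\Big\{F(\bar u)+\frac{\bar u^2}{2\gamma}\Big\}-\frac3\gamma\ge\frac{\beta^2}{2c}\Big(\frac1\gamma-\frac1{\gamma_*}\Big)-\frac3\gamma .
\]
Thus $c\ge\frac{\beta^2}6(1-\gamma/\gamma_*)$. \qed

\begin{lemma}\label{Lupper}
If $\gamma\le\gamma_*$ and $d\ge\bar d$, then $J(w)>0$ for all $c>0$ and all bounded $w\in H_c\setminus\{0\}$.
\end{lemma}
\begin{proof}
Taking $z=y/\gamma_*$ in \eqref{dual} gives, for every $y\in H_c$,
\begin{equation}\label{low}
2J(w)\ge\int e^{cx}\Big\{dw'^2+2W(w)-\frac{(w-y)^2}{\gamma_*}-\frac{y'^2}{\gamma_*^2}\Big\}.
\end{equation}
The choice $y=w$ settles the case $d\ge\gamma_*^{-2}$. Since $(1-2\beta)^3(2-\beta)^3=729\gamma_*^{-3}$, it remains to treat $d\ge729\gamma_*^{-3}$ with $\gamma_*>729$.

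Let $M=2m\in[2/3,1)$. Define $T(\xi)=M(3t^2-2t^3)$, where $t$ is the point of $[0,1]$ nearest to $\xi/M$. Then
\[
|T'|\le12M^{-2}\sqrt W,\qquad|\xi-T(\xi)|\le3\sqrt{W(\xi)} .
\]
With $\nu=\sqrt{\gamma_*}$, put
\[
y(x)=\nu\int_0^\infty e^{-\nu t}\,T(w(x+t))\,dt,\qquad
\eta(x)=y(x)-T(w(x))=\int_0^\infty e^{-\nu t}\,(T\circ w)'(x+t)\,dt .
\]
Then $y'=\nu\eta$, $|\eta|\le M$ and $(w-y)^2\le2\eta^2+18W(w)$. Furthermore
\[
\|\eta\|^2\le M\int e^{cx}|\eta|\le\frac{18}\nu\int e^{cx}\sqrt{W(w)}\,|w'| .
\]
So \eqref{low} yields
\[
2J(w)\ge\int e^{cx}\Big\{dw'^2+\Big(2-\frac{18}{\gamma_*}\Big)W(w)-54\gamma_*^{-3/2}\sqrt{W(w)}\,|w'|\Big\}\ge\Big(1-\frac{18}{\gamma_*}\Big)\int e^{cx}W(w)>0 .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} The proofs of (i) and (ii) also apply to $\beta=0$. By Theorem \ref{T3}(ii), $D(c)\to0$ as $c\to\infty$.

(i) If $\gamma>\gamma_*$, the same estimate gives $D(c)\to\infty$ as $c\to0$. So $D$ takes every positive value.

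(ii) Let $d^*=\sup D$. Then $D$ takes every value in $(0,d^*)$, and no simple front has $d>d^*$. If $\gamma<\gamma_*$, then $D$ vanishes for small $c$. So the supremum is attained, and each value in $(0,d^*)$ is taken on both sides of a maximum point.

Choosing $c^2=12\gamma_*$ in Theorem \ref{T3}(ii) gives
\[
d^*>\frac{\delta_0}{27\gamma_*}=\frac{(1-2\beta)^3(2-\beta)}{486}.
\]
Lemma \ref{Lupper} gives $d^*\le\bar d$. Together with Lemma \ref{Lfront}, it excludes all fronts for $d\ge\bar d$.

(iii) Here $k_3:=f'(\mu_3)$ lies in $(0,1/\gamma)$. The exponents of \eqref{TW} at $(\mu_3,\mu_3/\gamma)$ solve $s^2+cs=\lambda$, where
\[
\lambda^2+\Big(\frac{k_3}d-\gamma\Big)\lambda+\frac{1-\gamma k_3}{d}=0 .
\]
If $4d\le k_3^2$, the discriminant $(k_3/d+\gamma)^2-4/d$ is positive and $d\gamma<k_3$. So both values of $\lambda$ are negative. For $c>0$ all four exponents then have negative real part. Hence no nonconstant solution approaches this equilibrium as $x\to-\infty$. \qed

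\section{Proof of Theorem \ref{T2}}\label{s8}

As in \cite{CC}, put $U=\mu_3-u$ and $V=\mu_3/\gamma-v$. Then \eqref{TW} keeps its form, with $f$ replaced by
\[
\tilde f(U)=-aU+bU^2-U^3,\qquad a=-f'(\mu_3)\ge0,\quad b=3(\mu_3-m),
\]
and backs become fronts. We have $2b^2-9a=9\{k-(\mu_3-m)^2\}$. By (N4), this is positive exactly when $\gamma<\gamma_{**}$.

If $\gamma\ge\gamma_{**}$, the new potential $\frac a2U^2-\frac b3U^3+\frac14U^4$ is nonnegative. So the new energy is positive on every nonzero function. The proof of Lemma \ref{Lfront} shows that it would vanish on a front. This proves (iii).

If $\gamma<\gamma_{**}$, then $\tilde f(U)=U(U-\hat\beta\alpha)(\alpha-U)$ with $\alpha>0$ and $0\le\hat\beta<1/2$. The substitution
\[
\hat u=\frac U\alpha,\quad \hat v=\frac V{\alpha^3},\quad \hat x=\frac x\alpha,\quad \hat c=\alpha c,\quad \hat d=\frac d{\alpha^4},\quad \hat\gamma=\alpha^2\gamma
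\]
gives \eqref{TW} with parameters $\hat\beta,\hat\gamma,\hat d$, and turns simple backs into simple fronts. The new system has three equilibria, with $\hat\mu_3=\mu_3/\alpha$ and $\hat m=(\mu_3-m)/\alpha$. The new cubic has slope $-\beta/\alpha^2<0$ at $\hat\mu_3$, so $\hat\gamma>\tilde\gamma_1(\hat\beta)$.

Finally, $\hat\mu_3-2\hat m=(2m-\mu_3)/\alpha$. By (N1) and (N3), $\hat\gamma-\gamma_*(\hat\beta)$ therefore has the sign of $\gamma_*-\gamma$. Parts (i) and (ii) now follow from parts (i) and (ii) of Theorem \ref{T1}, which were proved for $0\le\hat\beta<1/2$. \qed

\end{document}
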